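\documentclass[leqno, 12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Gen}{\mathrm{Gn}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\efin}{\approx_{\mathrm{fin}}}
\newcommand{\eeven}{\approx_{\mathrm{even}}}

\begin{document}

\title{A short proof of the classification of normal monoids of
injective maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $\Omega$ be a countably infinite set. We give a short, self-contained
proof of Mesyan's classification of the monoids of injections
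$\Omega \to \Omega$ that are invariant under conjugation by permutations.
One greedy construction yields both results on which the original proof
depends: the Droste--Mesyan theorem on products of two conjugates, and the
Schreier--Ulam Theorem.
\end{abstract}

\section{Introduction}

Fix a countably infinite set $\Omega$, and write $\Inj(\Omega)$ for its
monoid of injective self-maps and $\Sym(\Omega)$ for its group of
permutations. A subset of $\Inj(\Omega)$ is \emph{normal} if conjugation by
permutations preserves it. The normal subgroups of $\Sym(\Omega)$ were
determined by Schreier and Ulam~\cite{SU}, and the normal submonoids of
$\Inj(\Omega)$ by Mesyan~\cite{M2}. (Droste and G\"obel~\cite{DG2} later
treated uncountable sets.) The purpose of this note is to give a simpler
proof of Mesyan's classification, which appears below as
Theorem~\ref{main}.

The difficulty lies in writing a given injection $h$ as a product of
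conjugates of two given injections $f$ and $g$. For this, \cite{M2} quotes
the main theorem of a separate paper~\cite{M1}. There one constructs
factorizations for certain basic cycle types, and then uses three sections
of lemmas to insert finite, open, and forward cycles into the three maps.
The case of permutations is an earlier theorem of Droste (see
\cite[Theorem~11]{M1}). Droste~\cite{Dr} has also given a simple proof of a
special case, in which one factor is a permutation and both factors have
infinitely many infinite cycles and no finite ones.

We instead keep $h$ fixed and build the two factors by a back-and-forth
argument. Each arrow added to the graph of one factor forces an arrow in
the graph of the other. If the first arrow has a previously untouched
endpoint, then so does the second, which therefore cannot close a cycle or
link two existing paths. So each factor can be given its prescribed cycle
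type without regard to the other, and the cycles of $h$ never need to be
examined. This argument, in Section~\ref{product.sect}, is the new
ingredient of the note.

The construction applies to permutations as well, so the Schreier--Ulam
Theorem follows in a few lines. (Deducing that theorem from results on
products of conjugates is an old idea; see~\cite{Be, DG1}.) The rest follows
the outline of~\cite{M2}, from which we take the decomposition of a monoid
into three parts, the relations $\efin$ and $\eeven$, and the use of
transpositions to study them. However, we replace the separate analyses of
the four possible groups of units with one proposition, based on the
classical rule for cutting and joining cycles. None of the cited results is
assumed.

\section{Cycles and conjugacy}

Maps act on the right, $\N = \{0,1,2,\dots\}$, and $f \sim g$ means that
$g = afa^{-1}$ for some $a \in \Sym(\Omega)$. Note that $af \sim fa$
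whenever $a$ is a permutation. The \emph{support} of a map is the set of
points it moves. The permutations of finite support form the group
$\Fin(\Omega)$, and the even ones among them form $\Alt(\Omega)$.

We view $f \in \Inj(\Omega)$ as the directed graph on $\Omega$ with arrows
$\alpha \to (\alpha)f$, and call its connected components the \emph{cycles}
of $f$. Exactly one arrow leaves each point and at most one enters it, so
each cycle is a copy of the map $i \mapsto i+1$ on $\Z/n\Z$ (for some
$n \geq 1$), on $\N$, or on $\Z$. Cycles of these three \emph{kinds} are
called \emph{finite}, \emph{forward}, and \emph{open}, respectively. Let
$\C_n(f)$ be the number of cycles of finite size $n$. A conjugating
permutation is just an isomorphism of graphs. Hence $f \sim g$ if and only
if $f$ and $g$ have equally many forward cycles, equally many open cycles,
and $\C_n(f) = \C_n(g)$ for all $n$.

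The \emph{defect} of $f$ is $d(f) = |\Omega \setminus (\Omega)f|$. It equals
the number of forward cycles, since the points outside the image are the
initial points of those cycles. In particular, a map of nonzero defect has
an infinite cycle, and so has infinite support. Finally,
$\Omega \setminus (\Omega)fg$ is the disjoint union of
$(\Omega \setminus (\Omega)f)g$ and $\Omega \setminus (\Omega)g$, so
\begin{equation}\label{add}
d(fg) = d(f) + d(g).
\end{equation}

\section{Products of two conjugates}\label{product.sect}

The following statement is due to Droste for permutations and to Mesyan in
general \cite[Corollary~12]{M1}.

\begin{theorem}\label{product}
Let $f,g,h \in \Inj(\Omega)$ satisfy $d(f)+d(g) = d(h)$. If $f$ and $g$ each
have an infinite cycle and $h$ has infinite support, then $h = f'g'$ for
some $f' \sim f$ and $g' \sim g$.
\end{theorem}

\begin{proof}
We grow two directed graphs $F$ and $G$ on $\Omega$, which in the limit will
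be those of $f'$ and $g'$. Partition $\Omega \setminus (\Omega)h$ into sets
$\Delta$ and $\Gamma$ of cardinalities $d(f)$ and $d(g)$. The \emph{roots} of
$F$ are the points of $(\Delta)h$, and the \emph{roots} of $G$ are the points
of $\Gamma$. Initially $F$ has no arrows, and $G$ has the pairwise disjoint
arrows $(\alpha)h \to \alpha$, for $\alpha \in \Delta$. Call an arrow
\emph{available} in one of the graphs if, in that graph, nothing yet leaves
its tail, nothing yet enters its head, and its head is not a root.

\medskip
\noindent\emph{Partners.} All further arrows will be added in pairs
\begin{equation}\label{pair}
\alpha \to \beta \ \text{ in } F, \qquad
\beta \to (\alpha)h \ \text{ in } G,
\end{equation}
whose members we call \emph{partners}. The following statements hold
initially, for all $\alpha, \beta \in \Omega$, and adding a pair preserves
them:
\begin{itemize}
\item an arrow of $F$ leaves $\alpha$ if and only if an arrow of $G$ enters
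$(\alpha)h$;
\item an arrow of $G$ leaves $\beta$ if and only if $\beta$ is a root of $F$
or an arrow of $F$ enters $\beta$.
\end{itemize}
As $(\alpha)h$ is never a root of $G$, one member of a pair is available
exactly when the other is. Also, every available arrow of $G$ has its head
outside $\Delta \cup \Gamma$, and so has a partner. We may therefore add any
available arrow to either graph, together with its partner.

\medskip
\noindent\emph{Moves.} Call a point \emph{used} once it has been selected in
the construction below, or is an endpoint of an added (that is, non-initial)
arrow. At any time only finitely many points will have been used. A point
$\omega \in (\Omega)h^3$ is \emph{fresh} if $(\omega)h \neq \omega$ and none
of $(\omega)h^{-1}$, $\omega$, $(\omega)h$ has been used. Fresh points always
exist, since $h^3$ maps the infinite support of $h$ injectively into itself.
The three points just listed lie in $(\Omega)h^2$, which misses
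$\Delta \cup (\Delta)h \cup \Gamma$. So they are not roots, and they meet no
arrow of either graph.

A \emph{move} in one of the graphs adds to it one of the configurations
$$\alpha \to \omega, \qquad \omega \to \beta, \qquad
\alpha \to \omega \to \beta, \qquad
\omega_1 \to \dots \to \omega_n \to \omega_1,$$
and adds the partners to the other graph. Here $\alpha$ is a point that no
arrow leaves, and $\beta$ is a non-root that no arrow enters. These are
selected first, and then $\omega$, or each of $\omega_1, \dots, \omega_n$ in
turn, is selected fresh. Thus all the arrows are available. Their partners
are as follows, with subscripts read modulo $n$.
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
\text{arrow} & \text{partner, for a move in } F &
\text{partner, for a move in } G\\ \hline
\alpha \to \omega & \underline{\omega} \to (\alpha)h &
\underline{(\omega)h^{-1}} \to \alpha\\
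\omega \to \beta & \beta \to \underline{(\omega)h} &
(\beta)h^{-1} \to \underline{\omega}\\
\omega_i \to \omega_{i+1} & \underline{\omega_{i+1}} \to (\omega_i)h &
(\omega_{i+1})h^{-1} \to \underline{\omega_i}
\end{array}$$
By freshness and the injectivity of $h$, each underlined point occurs just
once among the endpoints of the partners added in the move. This gives the
key property of moves:
\begin{enumerate}
\item[$(*)$] after a move in one graph, each new arrow of the other graph has
an endpoint that has degree one in that graph, is not a root, and was unused
before the move.
\end{enumerate}

\noindent\emph{The construction.} After finitely many moves all components
of both graphs are finite, so each is a directed circuit or a directed path
(possibly a single point). In each graph we shall \emph{mark} one point for
every intended infinite cycle. At the outset the marked points are the
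roots.

Write $\Omega = \{\gamma_1, \gamma_2, \dots\}$. Arrange the finite and open
cycles of $f$ in a (possibly finite or empty) sequence, starting with an open
cycle if there is one, and do likewise for $g$. For $k = 1, 2, \dots$,
perform the following steps in $F$, and then perform them in $G$, with $g$
in place of $f$.
\begin{enumerate}
\item[(a)] If the $k$th listed cycle of $f$ has finite size $n$, add a
circuit $\omega_1 \to \dots \to \omega_n \to \omega_1$. If it is open, select
a fresh point and mark it. If there is no $k$th cycle, do nothing.
\item[(b)] If the component of $\gamma_k$ is a path with no marked point, let
$\beta$ be its first point. Let $\alpha$ be the last point of a component
that is a path with a marked point, and add $\alpha \to \omega \to \beta$.
\item[(c)] If no arrow leaves $\gamma_k$, make a move $\gamma_k \to \omega$.
Then, if $\gamma_k$ is not a root and no arrow enters it, make a move
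$\omega' \to \gamma_k$.
\end{enumerate}

We claim that in each graph, at all times, \emph{the only circuits are those
added to it in} (a), \emph{and no component contains two marked points}. The
steps performed in the graph itself preserve this: (a) involves only isolated
unmarked points, (b) joins an unmarked path to a marked one, and (c) attaches
isolated unmarked points. The moves made in the other graph preserve it by
$(*)$, since an arrow with an unmarked endpoint of degree one lies neither on
a circuit nor on a path between two marked points. This proves the claim. In
particular, marked points never lie on circuits. Since $f$ and $g$ have
infinite cycles, each graph has a marked point by the time it first reaches
(b), so that step can always be carried out.

\medskip
\noindent\emph{The limit.} By (c), the final graphs are those of maps
$f', g' \in \Inj(\Omega)$ whose images omit precisely their roots, and
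$f'g' = h$ by~(\ref{pair}). Thus $f'$ has $|(\Delta)h| = d(f)$ forward
cycles. Any circuit, and any path between two points, is present at some
finite stage. So, by the claim, the finite cycles of $f'$ are the circuits
added in (a), and each infinite cycle contains at most one marked point. By
(b), it contains at least one. Hence the open cycles of $f'$ correspond
bijectively to the marked points that are not roots, and so, by (a), to the
open cycles of $f$. Therefore $f' \sim f$, and in the same way $g' \sim g$.
\end{proof}

\begin{corollary}[Schreier and Ulam~\cite{SU}]\label{units}
Every normal submonoid $H$ of $\, \Sym(\Omega)$ is one of $\, \{1\}$,
$\Alt(\Omega)$, $\Fin(\Omega)$, $\Sym(\Omega)$.
\end{corollary}

\begin{proof}
Each permutation is conjugate to its inverse, so $H$ is a group. Suppose that
some $p \in H$ has infinite support. Choose pairwise disjoint two-element
sets $\{\alpha_i, \beta_i\}$, for $i \in \Z$, with $\beta_i = (\alpha_i)p$.
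Let $a$ be the permutation that acts by
$\alpha_i \mapsto \beta_i \mapsto \alpha_{i+1}$ and fixes all other points.
Then $q = pa^{-1}pa \in H$ sends each $\alpha_i$ to $\alpha_{i+1}$, and so
has an infinite cycle. By Theorem~\ref{product} with $f = g = q$, all
permutations of infinite support lie in $H$. Hence so does every
$b = (bp^{-1})p \in \Fin(\Omega)$, and $H = \Sym(\Omega)$.

Otherwise $H \subseteq \Fin(\Omega)$. If $1 \neq p \in H$, let
$t = (\alpha \ \beta)$, where $p$ moves $\alpha$ and fixes $\beta$. Then $H$
contains $p^{-1}tpt = ((\alpha)p \ \, \beta)(\alpha \ \beta)$, which is a
$3$-cycle. The conjugates of this element generate $\Alt(\Omega)$, which has
index $2$ in $\Fin(\Omega)$. So $H$ is one of these two groups.
\end{proof}

\section{Composition with units}

We next determine how each of these groups can change the conjugacy class of
an injection. Only one computation is needed.

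\begin{lemma}\label{swap}
Let $f \in \Inj(\Omega)$, and let $t = (\alpha \ \beta)$ be a transposition.
In passing from $f$ to $tf$, only the cycles containing $\alpha$ or $\beta$
change, and they do so as follows.
\begin{enumerate}
\item[{\rm (i)}] If $\alpha$ and $\beta$ lie in one cycle $\Sigma$, say
$\beta = (\alpha)f^n$ with $n \geq 1$ least, then $\Sigma$ splits into a
cycle of size $n$ and a cycle of the same kind as $\Sigma$.
\item[{\rm (ii)}] If they lie in different cycles, one of which is finite,
then these merge into a cycle of the same kind as the other one.
\item[{\rm (iii)}] If they lie in different infinite cycles, then these are
replaced by two cycles of the same respective kinds, so that $tf \sim f$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph of $tf$ comes from that of $f$ by exchanging the heads of the
arrows leaving $\alpha$ and $\beta$. In (i), this closes up the segment
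$(\alpha)f, \dots, (\alpha)f^n$, and the rest of $\Sigma$ bypasses it. In
(ii), with $\beta$ in a finite cycle, it inserts that cycle as a segment
$(\beta)f, \dots, \beta$ between $\alpha$ and $(\alpha)f$. In (iii), it
exchanges the parts of the two cycles that follow $\alpha$ and $\beta$, while
the preceding parts, which determine the kinds, stay as they were.
\end{proof}

\begin{definition}\label{relations}
For $f, g \in \Inj(\Omega)$, write $f \efin g$ if $f$ and $g$ have equally
many forward cycles and equally many open cycles, the set
$I = \{n : \C_n(f) \neq \C_n(g)\}$ is finite, and $\C_n(f)$ and $\C_n(g)$ are
finite for every $n \in I$. In that case put
$$\delta(f,g) = \sum_{n \in I} (\C_n(f) - \C_n(g)),$$
and write $f \eeven g$ if this integer is even. Call $f$ \emph{rigid} if it
has exactly one infinite cycle and every $\C_n(f)$ is finite.
\end{definition}

The relation $\efin$ is an equivalence relation, and on any one of its
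classes each $\C_n$ is either always finite or always infinite. Hence the
members of a class are all rigid or all non-rigid, and they satisfy
$\delta(f,h) = \delta(f,g) + \delta(g,h)$. So $\eeven$ is an equivalence
relation too. A subset of $\Inj(\Omega)$ is \emph{closed} under one of these
relations if it is a union of classes.

For $H \subseteq \Sym(\Omega)$, put
$[f]_H = \{g \in \Inj(\Omega) : g \sim af \text{ for some } a \in H\}$.

\begin{proposition}\label{classes}
Suppose that $f \in \Inj(\Omega)$ has an infinite cycle. Then
\begin{enumerate}
\item[{\rm (i)}] $[f]_{\Sym(\Omega)}$ consists of all the maps of defect
$d(f)$;
\item[{\rm (ii)}] $[f]_{\Fin(\Omega)}$ is the $\efin$-class of $f$;
\item[{\rm (iii)}] $[f]_{\Alt(\Omega)}$ is the $\eeven$-class of $f$ if $f$
is rigid, and the $\efin$-class of $f$ otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) If $d(g) = d(f)$, then the bijection $(\alpha)f \mapsto (\alpha)g$
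between the images extends to a permutation $a$, and $g = fa \sim af$. The
other inclusion follows from~(\ref{add}).

(ii) By Lemma~\ref{swap}, multiplying by a transposition preserves
$\efin$-classes, which gives one inclusion. Conversely, using an infinite
cycle in cases (i) and (ii) of the lemma, we can create a cycle of any finite
size, or remove any finite cycle, with one transposition and no other change
in the numbers of cycles. So if $f \efin g$, then $g \sim af$, where $a$ is a
product of $\sum_{n \in I} |\C_n(f) - \C_n(g)|$ transpositions.

(iii) The last sum has the parity of $\delta(f,g)$, so $[f]_{\Alt(\Omega)}$
contains the $\eeven$-class of $f$. Suppose that $f$ is rigid. Then so is
every $u \efin f$. For such $u$, case (iii) of the lemma cannot occur, and
the other two cases give $\delta(u,tu) = \pm 1$ for every transposition $t$.
By the additivity of $\delta$, we have $f \eeven af$ for all
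$a \in \Alt(\Omega)$, as required.

If $f$ is not rigid, then $tf \sim f$ for some transposition $t$. Indeed, use
case (iii) of the lemma if $f$ has two infinite cycles, and otherwise split a
cycle of size $n$ off the infinite cycle, where $\C_n(f)$ is infinite. The
same applies to $af$ for any $a \in \Fin(\Omega)$, as $af \efin f$. Thus if
$a$ is odd, then $af \sim taf$ for some transposition $t$, and $ta$ is even.
Hence $[f]_{\Alt(\Omega)} = [f]_{\Fin(\Omega)}$.
\end{proof}

\section{Main result}

For $M \subseteq \Inj(\Omega)$, let $M_{\mathrm{gp}}$, $M_{\mathrm{fin}}$,
and $M_\infty$ consist of the members of $M$ whose defect is zero, finite and
nonzero, and infinite, respectively. Let $\Inj_\infty(\Omega)$ be the set of
all injections of infinite defect.

For an additive submonoid $N \subseteq \N$, let $\Gen(N)$ be the set of
nonzero elements of $N$ that are not sums of two nonzero elements of $N$. It
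lies in every generating set, and it generates $N$ by induction, so it is the
unique minimal generating set. Put
$$T(N) = \{f \in \Inj(\Omega) : d(f) \in N \setminus (\Gen(N) \cup
\{0\})\}.$$
Thus $f \in T(N)$ exactly when $d(f)$ is a sum of two nonzero elements of
$N$.

\begin{theorem}[Mesyan~\cite{M2}]\label{main}
A subset $M = M_{\mathrm{gp}} \cup M_{\mathrm{fin}} \cup M_\infty$ of
$\, \Inj(\Omega)$ is a normal submonoid if and only if the following hold.
\begin{enumerate}
\item[{\rm (A)}] $M_{\mathrm{gp}}$ is $\{1\}$, $\Alt(\Omega)$,
$\Fin(\Omega)$, or $\, \Sym(\Omega)$.
\item[{\rm (B)}] $M_{\mathrm{fin}} = B \cup T(N)$, where $N$ is an additive
submonoid of $\, \N$, and $B$ is a normal subset of $\, \Inj(\Omega)$ with
$\{d(f) : f \in B\} = \Gen(N)$, subject to these conditions:
\begin{enumerate}
\item[{\rm (i)}] if $M_{\mathrm{gp}} = \Alt(\Omega)$, then the non-rigid
members of $B$ form an $\efin$-closed set, and the rigid members form an
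$\eeven$-closed set;
\item[{\rm (ii)}] if $M_{\mathrm{gp}} = \Fin(\Omega)$, then $B$ is
$\efin$-closed;
\item[{\rm (iii)}] if $M_{\mathrm{gp}} = \Sym(\Omega)$, then
$B = \{f \in \Inj(\Omega) : d(f) \in \Gen(N)\}$.
\end{enumerate}
\item[{\rm (C)}] $M_\infty$ is empty or equal to $\, \Inj_\infty(\Omega)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $H = M_{\mathrm{gp}}$. First suppose that (A) holds and that $B$ is a
normal set whose set of defects is $\Gen(N)$. Then conditions (i)--(iii)
together say exactly that $HB \subseteq B$. For, since $B$ is normal, this
inclusion means that $[f]_H \subseteq B$ for all $f \in B$. That is automatic
when $H = \{1\}$, and Proposition~\ref{classes} turns it into the stated
condition in each of the other cases.

Now let $M$ be a normal submonoid. Corollary~\ref{units} gives (A).
By~(\ref{add}), $N = \{d(f) : f \in M\} \cap \N$ is a submonoid of $\N$, and
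$B = \{f \in M : d(f) \in \Gen(N)\}$ is a normal set with $HB \subseteq B$,
whose set of defects is $\Gen(N)$. If $f, g \in M$ have nonzero defects, then
$M$ contains every map of defect $d(f) + d(g)$, by Theorem~\ref{product}.
Taking $f, g \in M_{\mathrm{fin}}$ gives $T(N) \subseteq M$, and hence (B).
Taking $f = g \in M_\infty$, if that set is nonempty, gives (C).

Conversely, assume (A)--(C). Then $M$ is a union of normal sets and contains
$1$. To see that it is closed under composition, take two members of $M$ and
apply~(\ref{add}). If either has infinite defect, then their product lies in
$\Inj_\infty(\Omega) = M_\infty$. If both lie in $M_{\mathrm{fin}}$, then
their product lies in $T(N)$. In the remaining case, one factor is some
$a \in H$, and the other is some $f$ in $H$, $T(N)$, or $B$. Each of these
three sets is normal and is preserved by left multiplication by $H$, so the
one containing $f$ also contains $af$ and its conjugate $fa$.
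\end{proof}

\end{document}
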